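\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\title{Weyl algebras with coefficients as quotients of Yang-Mills algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{teo}{Theorem}[section]
\newtheorem{coro}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}
\def\YM{\mathrm{YM}}
\def\ym{\mathfrak{ym}}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\R{\mathcal R}
\def\ba{\mathbf a}
\def\bb{\mathbf b}
\def\bc{\mathbf c}
\def\bm{\mathbf m}
\def\bn{\mathbf n}
\def\dd{\mathrm d}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\newenvironment{pf}{\noindent\textbf{Proof.}}{\qed\par\medskip}

\begin{document}
\maketitle

\begin{abstract}
Herscovich and Solotar proved that each Weyl algebra $A_r(k)$ is a quotient of each Yang-Mills algebra $\YM(n)$ with $n\geq3$. We show that the same holds for $A_r(k)\otimes B$, where $B$ is any finitely generated algebra, provided $(n,r)\neq(3,1)$. We then settle the remaining case: $A_1(k)\otimes k\langle y_1,\dots,y_m\rangle$ is a quotient of $\YM(3)$ exactly when $m\leq2$. We also determine the semisimple quotients of the Lie algebra $\ym(3)$.
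\end{abstract}

\section{Introduction}

This article concerns the quotients of the Yang-Mills algebras of A. Connes and M. Dubois-Violette \cite{CD}. Let $k$ be an algebraically closed field of characteristic zero. The Lie algebra $\ym(n)$ has generators $x_1,\dots,x_n$ and relations
\[ \sum_{i=1}^n[x_i,[x_i,x_j]]=0,\qquad j=1,\dots,n, \]
and $\YM(n)$ is its enveloping algebra.

Using the orbit method, E. Herscovich and A. Solotar showed that $\YM(n)$ maps onto $A_r(k)$ for all $n\geq3$ and $r\geq1$ \cite{HS}; a super version is given in \cite{He1}. Later, Herscovich observed that $\YM(n)$ maps onto the free algebra $F_m=k\langle y_1,\dots,y_m\rangle$ if $n\geq2m$ \cite{He2}. He also proved that every morphism $\ym(3)\to\mathfrak{sl}_2$ has solvable image. Hence $\YM(3)$ maps neither onto $M_2(k)$ nor onto $F_2$, and the case $n=3$ needs other methods.

We allow arbitrary coefficients in the theorem of \cite{HS}, and find the exact range in which it remains true.

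\begin{teo}\label{main}
Let $n\geq3$ and $r\geq1$.
\begin{itemize}
\item[(i)] If $(n,r)\neq(3,1)$, then $A_r(k)\otimes B$ is an epimorphic image of $\YM(n)$ for every finitely generated algebra $B$.
\item[(ii)] The algebra $A_1(k)\otimes F_m$ is an epimorphic image of $\YM(3)$ if and only if $m\leq2$.
\end{itemize}
\end{teo}

Trivial coefficients give back \cite[Thm.~1.1]{HS}. The morphisms constructed there factor through nilpotent quotients of $\ym(n)$, so their images are noetherian; ours cannot do so in general. For $n\geq4$, part (i) follows quickly from \cite{He2}, and the substance of the theorem is the case $n=3$.

The epimorphisms come from one explicit solution of the Yang-Mills relations, a variant of the plane waves of S. Coleman \cite{Co}. Most of the work goes into excluding $m=3$ in (ii). Any two characters of $F_3$ have a nontrivial extension. This forces the corresponding solutions in $A_1(k)$ to differ, to leading order, by an isotropic vector, and we show that no family of generating solutions with three parameters can carry all these extensions. The use of weighted leading forms follows J. Dixmier \cite{Di}.

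Section \ref{sec:gen} contains the constructions. There we also show that a semisimple Lie algebra is a quotient of $\ym(3)$ if and only if it has no factor $\mathfrak{sl}_2$. This completes the answer to J. Alev's question on semisimple quotients, which was given for $n\geq4$ in \cite{He2}. Section \ref{sec:lead} studies leading forms of solutions in the first Weyl algebra, and Section \ref{sec:main} proves Theorem \ref{main}.

Associative algebras are unital and tensor products are over $k$. We write $A=A_1(k)$, with generators $t,\partial$ and $[\partial,t]=1$. The \emph{order} of an element is its degree in $\partial$.

\section{Generalities and explicit quotients}\label{sec:gen}

A \emph{solution} in an algebra $R$ is a triple $X\in R^3$ satisfying the relations of $\ym(3)$. We identify the span of $x_1,x_2,x_3$ with $k^3$, and put $\xi\cdot\eta=\sum\xi_i\eta_i$ and $\xi^2=\xi\cdot\xi$. We often use that, over any extension of $k$, two orthogonal isotropic vectors in dimension three are proportional.

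A \emph{null frame} is a basis $u,v,z$ of $k^3$ with $u\cdot v=z\cdot z=1$ and all other products zero. Any nonzero isotropic vector can be taken as $v$. We use the same letters for the corresponding components of a solution. Since $\sum x_i\otimes x_i=u\otimes v+v\otimes u+z\otimes z$, the relations become, after using the Jacobi identity in the last one,
\begin{align}
[u,[u,v]]&=[z,[z,u]],\label{R1}\\
[v,[v,u]]&=[z,[z,v]],\label{R2}\\
2[u,[v,z]]&=[z,[v,u]].\label{R3}
\end{align}
This system is invariant under changes of null frame with central coefficients, and in particular under the exchange of $u$ and $v$.

\begin{prop}\label{wave}
There is an epimorphism $\YM(3)\to A\otimes F_2$.
\end{prop}
\begin{pf}
Put $u=y_1+ty_2$, $v=t$ and $z=\partial$. Then $[u,v]=0$, $[z,v]=1$ and $[z,u]=y_2$, so both sides of each of \eqref{R1}--\eqref{R3} vanish. The image contains $t$, $\partial$, $y_2$ and $y_1=u-ty_2$.
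\end{pf}

The next lemma is probably folklore.

\begin{lema}\label{two}
If $B$ is finitely generated and $r\geq1$, then $A_r(k)\otimes B$ is generated by two elements.
\end{lema}
\begin{pf}
Absorbing $A_{r-1}(k)$ into $B$, we may assume $r=1$. Let $b_0,\dots,b_{m-1}$ generate $B$ and put $f=t^{m+1}+\sum_{i<m}b_it^i$. The algebra generated by $\partial$ and $f$ contains $(\ad\partial)^mf=(m+1)!\,t$. The elements $(\ad\partial)^if$, for $i=m-1,\dots,0$, then yield the $b_i$ in turn.
\end{pf}

\begin{rem}
If $B$ is commutative, $(u,v,z)=(\partial,0,f)$ is a solution. So $A\otimes k[y_1,\dots,y_m]$ is a quotient of $\YM(3)$ for every $m$, and the obstruction in Theorem \ref{main}(ii) depends on noncommutativity.
\end{rem}

Solutions with $v=0$ also give the semisimple quotients. The case of $\mathfrak{sl}_3$ is due to R. Yu (see \cite{He2}), and the generation argument below is that of Kuranishi \cite{Ku}.

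\begin{prop}
A semisimple Lie algebra $\g$ is a quotient of $\ym(3)$ if and only if it has no factor $\mathfrak{sl}_2$.
\end{prop}
\begin{pf}
Necessity is the result of \cite{He2} quoted above. Let $\g$ be simple of rank at least $2$, with Cartan subalgebra $\h$ and Killing form $\langle\,,\rangle$. If $z$ lies in the adjoint orbit of a highest root vector, then $[z,[z,x]]=0$ whenever $\langle z,x\rangle=0$. This orbit is irreducible and spans $\g$, so it lies in no finite union of proper subspaces. We may therefore choose $z$ in it with all root components nonzero, and with $\langle z,-\rangle|_\h$ not a multiple of a root or of a difference of roots. Then there is $u\in\h$ with $\langle z,u\rangle=0$ on which the roots take distinct nonzero values.

The triple $(u,0,z)$ is a solution. Polynomials in $\ad u$ applied to $z$ give all the root vectors, so $u$ and $z$ generate $\g$. If there are several simple factors, we add these solutions, after rescaling the elements $u$ so that all root values remain distinct.
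\end{pf}

\section{Leading forms of solutions}\label{sec:lead}

Let $K=k((w^{-1}))$ and $A_K=A\otimes K$, and let $\deg_w$ denote the highest exponent of $w$. A choice of \emph{weights} $(s_1,s_2,\rho)$, with integers $s_1,s_2\geq0$ and rational $\rho>0$, defines
\[ \deg\sum c_{ij}t^i\partial^j=\max\,(s_1i+s_2j+\rho\deg_wc_{ij}). \]
We write $\bar x$ for the leading form of $x$, and $x=O(\alpha)$ for $\deg x\leq\alpha$. Put $s=s_1+s_2$. The associated graded algebra is $A[w^{\pm1}]$ if $s=0$. If $s>0$ it is the commutative algebra $k[w^{\pm1},t,p]$, with $p=\bar\partial$. In that case $[x,x']=O(\deg x+\deg x'-s)$, and the part of this degree is $\{\bar x,\bar x'\}$, where $\{f,g\}=f_pg_t-f_tg_p$.

The degree extends to the skew field $\Frac A_K$ and to its completion $D$, and has discrete values. The graded algebra of $D$ is obtained by inverting the nonzero homogeneous elements. Saying that $\rho$ is \emph{large} means that the finitely many degrees under consideration are compared first through the exponent of $w$.

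Suppose $s_1,s_2>0$. We call a nonconstant homogeneous $f\in k[t,p]$ \emph{elementary} if it is a scalar multiple of a power of $t+cp^l$ or of $p+ct^l$, with $c\in k$ and $l\geq1$. Rentschler's theorem \cite{Re} says that the kernel of a nonzero locally nilpotent derivation of $k[t,p]$ is $k[h]$, for some coordinate $h$. If the kernel is graded, $h$ may be taken homogeneous, and it has a nonzero linear term. Hence \emph{$f$ is elementary whenever $\{f,-\}$ is locally nilpotent}.

The following reduction is essentially Dixmier's \cite{Di}.

\begin{lema}\label{dix}
Let $L\in A\setminus k$. Suppose that the leading form of $\theta(L)$ is elementary for all automorphisms $\theta$ of $A$ and all $s_1,s_2>0$. Then $\theta(L)\in k[t]$ for some $\theta$.
\end{lema}
\begin{pf}
Let $i,j$ be the degrees of $L$ in $t,\partial$. We may assume that $i+j$ is minimal in the orbit of $L$, and it suffices to show $ij=0$. Suppose otherwise. Taking $s_1\gg s_2$ and $s_2\gg s_1$ shows that $t^i$ and $\partial^j$ occur in $L$. For $(s_1,s_2)=(j,i)$ the leading form contains a pure power, so it has degree $ij$ and contains both $t^i$ and $p^j$. Up to symmetry and a scalar it is $(t+cp^l)^i$. The automorphism $t\mapsto t-c\partial^l$ turns it into $t^i$, and so lowers $j$ without changing $i$. This contradicts minimality.
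\end{pf}

The next lemma supplies local nilpotence. We denote by $\dd$ the differential in the variables $t,p$.

\begin{lema}\label{CK}
Let $s_1,s_2>0$, and let $(u,v,z)$ be a solution generating the $K$-algebra $A_K$. Let $u,v$ have finite degrees $\alpha,\beta$. Suppose $\deg z\leq\gamma=(\alpha+\beta)/2$, and let $\tilde z$ be the part of degree $\gamma$ of $z$. If
\[ \dd\bar v\neq0,\qquad \dd\bar u=\mu\,\dd\bar v,\qquad \dd\tilde z=\nu\,\dd\bar v,\qquad 2\mu+\nu^2\neq0 \]
for rational functions $\mu,\nu$, then $\{\bar v,-\}$ is locally nilpotent.
\end{lema}
\begin{pf}
Put $\delta=\ad v$ and $\kappa=\beta-s$. Choose $\epsilon>0$ such that $\gamma$ and all degrees lie in $2\epsilon\mathbb Z$. The functions $\mu,\nu$ are homogeneous of degrees $\alpha-\beta$ and $\gamma-\beta$, and we lift them to $D$. For $x\in A_K$,
\begin{equation}\label{approx}
[u,x]-\mu\,\delta x=O(\alpha-s+\deg x-2\epsilon),\qquad [z,x]-\nu\,\delta x=O(\gamma-s+\deg x-2\epsilon).
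\end{equation}
Put $\tau_j=j\kappa-(j+1)\epsilon$. We claim that $\delta^ju=O(\alpha+\tau_j)$ and $\delta^jz=O(\gamma+\tau_j)$ for all $j\geq1$. For $j=1$ this holds because $\bar u$ and $\tilde z$ Poisson commute with $\bar v$.

Assume the claim up to $j$, and apply $\delta^{j-1}$ to \eqref{R2} and \eqref{R3}, which read
\[ \delta^2u+[z,\delta z]=0,\qquad 2[u,\delta z]-[z,\delta u]=0. \]
Brackets with $\delta$ in both entries are bounded by the induction hypothesis. To the other brackets we apply \eqref{approx}. This gives
\[ \delta^{j+1}u+\nu\,\delta^{j+1}z=O(\alpha+\tau_{j+1}),\qquad 2\mu\,\delta^{j+1}z-\nu\,\delta^{j+1}u=O(\alpha-\beta+\gamma+\tau_{j+1}). \]
Add $\nu$ times the first estimate to the second. Since $2\mu+\nu^2$ has degree exactly $\alpha-\beta$, we get the claim for $\delta^{j+1}z$, and then for $\delta^{j+1}u$.

The elements $x$ for which $\deg\delta^jx-j(\kappa-\epsilon)$ is bounded above form a $K$-subalgebra. It contains $u,v,z$, so it is $A_K$. On the other hand, $\{\bar v,-\}^j\bar x\neq0$ implies $\deg\delta^jx=\deg x+j\kappa$. This is therefore impossible for large $j$.
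\end{pf}

The following expression will govern the extensions in Section \ref{sec:main}:
\[ \R(u,v,z)=uv+vu+(2uz-zu)\,u^{-2}\,(2zu-uz). \]

\begin{prop}\label{rank}
Let $(u,v,z)$ be a solution in $\Frac A$ with $u\neq0$ and $\R(u,v,z)=0$. Then $u,v,z$ commute and $2uv+z^2=0$.
\end{prop}
\begin{pf}
Put $\sigma=u^{-1}z$ and $h=v+\frac12u\sigma^2$. In this proof $x'$ means $[\sigma,x]$. We must show that $u'=h=0$. Let $g=\frac12uu''+[u,h]$. Moving $\sigma$ to the right, we find $[z,u]=uu'$, $[u,v]=uu'\sigma+g$ and
\begin{align*}
uv+vu&=-u^2\sigma^2-uu'\sigma-\tfrac12uu''+uh+hu,\\
(2uz-zu)u^{-2}(2zu-uz)&=u^2\sigma^2+uu'\sigma+2uu''-4uu'u^{-1}u'.
\end{align*}
So \eqref{R1} and $\R=0$ become, respectively,
\begin{align}
u^2u''+2u(u')^2&=[u,g],\label{P1}\\
uh+hu&=-\tfrac32uu''+4uu'u^{-1}u'.\label{P2}
\end{align}
Now let $u,v,z$ act on $\Frac A$ by left multiplication, and let $S$ be right multiplication by $\sigma$. Since $S$ commutes with them, a change of frame shows that $u$, $\tilde v=v+Sz-\frac12S^2u$ and $\tilde z=z-Su$ form a solution. We have
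\[ \tilde v(x)=-\tfrac12ux''+hx,\qquad\tilde z(x)=ux',\qquad[\tilde v,u](x)=-uu'x'-gx. \]
Evaluating \eqref{R2} for this solution at $x=1$ gives
\begin{equation}\label{P3}
u^2h''=\tfrac12ug''+[g,h].
\end{equation}

Give $u^{(j)}$ weight $j$ and $h^{(j)}$ weight $j+2$. The identities \eqref{P1}--\eqref{P3} and their derivatives are homogeneous for this weight. They are also homogeneous for the number of factors, with $u^{-1}$ counted as $-1$. Suppose that $u',\dots,u^{(4)},h,h',h''$ are not all zero. Let $\kappa$ be the least rational number such that each of them has order at most $\ord u+\kappa\cdot(\text{weight})$. Let $u_j,h_j$ be the parts of $u^{(j)},h^{(j)}$ of exactly that order. Then $u_0\neq0$, and some other $u_j$ or $h_j$ is nonzero.

The graded algebra for the order is commutative, so commutators disappear when we take these parts. Put $\theta=u_1/u_0$. From \eqref{P1}, \eqref{P2} and their first two derivatives we get
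\[ (u_2,u_3,u_4)=(-2\theta^2,\,10\theta^3,\,-80\theta^4)\,u_0,\qquad (h_0,h_1,h_2)=(\tfrac72\theta^2,\,-\tfrac{35}2\theta^3,\,140\theta^4)\,u_0. \]
But \eqref{P3} gives $4u_0h_2=u_0u_4+2u_1u_3+u_2^2$, that is, $560\,\theta^4=-56\,\theta^4$. Hence $\theta=0$ and all the parts except $u_0$ vanish, a contradiction.
\end{pf}

A \emph{Poisson solution} is a triple $P$ of functions of $t,p$ such that $\Delta P=0$, where
\begin{equation}\label{lap}
\Delta f=\sum_i\{P_i,\{P_i,f\}\}=\big(P_p^2f_t-(P_p\cdot P_t)f_p\big)_t+\big(P_t^2f_p-(P_p\cdot P_t)f_t\big)_p.
\end{equation}
If $s>0$, the part of top degree of a solution is a Poisson solution.

\begin{lema}\label{cone}
Let $\bn\in k[t]^3$ be isotropic, with components linearly independent over $k$, and let $\varphi\in k(t)[w,p]$. A Poisson solution $P$ is independent of $p$ in each of the following cases:
\begin{itemize}
\item[(i)] $P=\varphi\bn$;
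\item[(ii)] $P=\varphi\bn+Q$, where $\varphi|_{p=0}=w^N$, $\varphi|_{w=0}=0$ and $Q\in p^2k[t,p]^3$.
\end{itemize}
\end{lema}
\begin{pf}
We have $\bn\cdot\bn_t=0$. The direction of $\bn$ is not constant, so $\bn_t^2\neq0$. In case (i), \eqref{lap} gives $\Delta P=\frac13\bn_t^2(\varphi^3)_{pp}\bn$. Thus $\varphi^3$ has degree at most $1$ in $p$, and $\varphi_p=0$.

In case (ii), put $G=P_p^2P_t^2-(P_p\cdot P_t)^2$. From \eqref{lap} we obtain
\[ 2P_t\cdot\Delta P=G_t,\qquad 2P_p\cdot\Delta P=G_p,\qquad \Delta(P^2)=2P\cdot\Delta P+4G. \]
So $G$ is independent of $t,p$. At $p=0$ the vector $P_p$ is proportional to $\bn$ and $P_t=w^N\bn_t$. Hence $G=0$ and $\Delta(P^2)=0$.

Now $P^2=2\varphi\,\bn\cdot Q+Q^2$ is divisible by $p^2$. If it had a nonzero lowest term $qp^j$, the coefficient of $p^{j-2}$ in $\Delta(P^2)$ would be $j(j-1)w^{2N}\bn_t^2q\neq0$. So $P^2=0$. Setting $w=0$ gives $Q^2=0$, and then $\bn\cdot Q=0$. Thus $Q$ is proportional to $\bn$, and (i) applies.
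\end{pf}

\section{Main theorem: the bound for the first Weyl algebra}\label{sec:main}

The remaining ingredient of Theorem \ref{main} is the following.

\begin{teo}\label{no}
There is no epimorphism $\YM(3)\to A\otimes F_3$.
\end{teo}

We first deduce the main result and a consequence for representations.

\medskip
\noindent\textbf{Proof of Theorem \ref{main}.}
Part (ii) follows from Proposition \ref{wave} and Theorem \ref{no}. If $n\geq4$, the morphism $(x_1,\dots,x_n)\mapsto(y_1,y_2,\sqrt{-1}\,y_1,\sqrt{-1}\,y_2,0,\dots,0)$ of \cite{He2} maps $\YM(n)$ onto $F_2$, and Lemma \ref{two} gives (i). If $n=3$ and $r\geq2$, the same lemma maps $F_2$ onto $A_{r-1}(k)\otimes B$, and we apply Proposition \ref{wave}.\qed

\begin{coro}
For $n\geq3$ and $B$ finitely generated, there is an exact fully faithful functor from $B$-modules to $\YM(n)$-modules which preserves simple modules.
\end{coro}
\begin{pf}
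Send $M$ to the $A_2(k)\otimes B$-module $k[t_1,t_2]\otimes M$. The assertions follow from the density theorem, since $k[t_1,t_2]$ is a simple $A_2(k)$-module with endomorphism ring $k$.
\end{pf}

For the rest of the article, suppose that $\phi:\YM(3)\to A\otimes F_3$ is onto. We are free to compose $\phi$ with automorphisms of $A$. Making the $y_i$ commute, we obtain a solution $X=X(y)$ which generates $A[y]=A\otimes k[y_1,y_2,y_3]$. For each $\ba\in K^3$, the solution $X(\ba)$ generates $A_K$ over $K$. We say that $\ba$ is \emph{at infinity} if $\deg_wX(\ba)>0$. The next lemma is where three variables are needed.

\begin{lema}\label{curve}
Given $g_1,g_2\in k[y]$, there is a point $\ba$ at infinity with $g_1(\ba),g_2(\ba)\in k$.
\end{lema}
\begin{pf}
A nonempty fibre of $(g_1,g_2)$ contains an irreducible affine curve. A branch at infinity of this curve gives $\ba\in K^3$ with a coordinate of positive degree. The coefficients of $X$ generate $k[y]$, so one of them has positive degree at $\ba$.
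\end{pf}

Given weights and $\ba,\bb\in K^3$, let $\ym(3)$ act on $D$ by
\[ \nabla_x\psi=x(\ba)\psi-\psi x(\bb). \]
An operator on $D$ has \emph{symbol $\xi$ in degree $\alpha\in\mathbb Q$} if it raises degrees by at most $\alpha$, and the induced graded map of degree $\alpha$ is left multiplication by $\xi$. We allow $\xi=0$.

\begin{lema}\label{ext}
Fix a null frame.
\begin{itemize}
\item[(i)] Let $s>0$. If $\nabla_u,\nabla_v,\nabla_z$ have symbols $\xi_u,\xi_v,\xi_z$ in degrees $\alpha,\beta,\gamma$ with $\alpha+\beta=2\gamma$, then $2\xi_u\xi_v+\xi_z^2=0$. In particular, if $X(\ba)$ and $X(\bb)$ are $O(\gamma)$, the part of degree $\gamma$ of their difference is isotropic.
\item[(ii)] If $\nabla_u$ has a nonzero symbol, then it is bijective and $\R(\nabla_u,\nabla_v,\nabla_z)$ has nonzero kernel.
\end{itemize}
\end{lema}
\begin{pf}
Choose $\eta\in K^3\setminus K(\ba-\bb)$ and substitute $y_i\mapsto\left(\begin{smallmatrix}a_i&\eta_i\\0&b_i\end{smallmatrix}\right)$ in $\phi$. The upper right entry is a $1$-cocycle $c:\ym(3)\to D$. It is not a coboundary. Indeed, if $c_x=\nabla_x\psi$, surjectivity of $\phi$ shows that the upper right entry of every $f\in A\otimes F_3$ is $f(\ba)\psi-\psi f(\bb)$. Taking $f=y_i$ contradicts the choice of $\eta$. The Yang-Mills relations give, for $x\in\{u,v,z\}$,
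\begin{multline}\label{coc}
(\nabla_u\nabla_v+\nabla_v\nabla_u+\nabla_z^2)c_x=(2\nabla_u\nabla_x-\nabla_x\nabla_u)c_v\\
+(2\nabla_v\nabla_x-\nabla_x\nabla_v)c_u+(2\nabla_z\nabla_x-\nabla_x\nabla_z)c_z.
\end{multline}

(i) Let $e=\max(\deg c_u-\alpha,\deg c_v-\beta,\deg c_z-\gamma)$, and let $\bar c$ consist of the parts of $c_u,c_v,c_z$ of degrees $e+\alpha,e+\beta,e+\gamma$. Then \eqref{coc} gives $\xi^2\bar c=(\xi\cdot\bar c)\xi$, where $\xi^2=2\xi_u\xi_v+\xi_z^2$. If $\xi^2\neq0$, we can lower $e$ by subtracting the coboundary of a lift of $(\xi\cdot\bar c)/\xi^2$. Since $D$ is complete and degrees are discrete, iteration shows that $c$ is a coboundary, which is false.

(ii) Bijectivity follows by successive approximation. Subtracting a coboundary, we may thus assume $c_u=0$. For $x=u$, \eqref{coc} gives $c_v=-\nabla_u^{-2}(2\nabla_z\nabla_u-\nabla_u\nabla_z)c_z$, so $c_z\neq0$. For $x=z$ it then gives $\R(\nabla_u,\nabla_v,\nabla_z)c_z=0$.
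\end{pf}

Let $N>0$ be the total degree of $X$ in $y$, and let $X_N$ be its homogeneous part of that degree.

\begin{lema}\label{alt}
One of the following holds.
\begin{itemize}
\item[(a)] In some null frame, $v$ is independent of $y$.
\item[(b)] For some $a\in k^3$, the components of $X_N(a)$ span a subspace of $A$ of dimension at least $2$.
\end{itemize}
\end{lema}
\begin{pf}
Suppose (b) fails, so that $X_N(a)=\nu_af_a$ with $\nu_a\in k^3$ and $f_a\in A$. Use weights $(1,1,\rho)$ with $\rho$ large, give each $y_i$ degree $\rho$, and take $\ba=wa$, $\bb=wb$ with $a,b\in k^3$. By Lemma \ref{ext}(i), the top part $\bar X$ satisfies $(\bar X(a)-\bar X(b))^2=0$. Since $\bar X(0)=0$, the vectors $\nu_a$ with $\bar X(a)\neq0$ are isotropic and mutually orthogonal, so they lie on one line. Take a frame with $v$ on this line. Then $u$ has degree $N$ in $y$, while $v,z$ have degrees $N_v,N_z<N$.

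Suppose $N_v>0$, and put $\beta=\deg v$. If $2\deg z>\deg u+\beta$, then $N_z>0$. Lemma \ref{ext}(i), with $\gamma=\deg z$, $\alpha=2\gamma-\beta$ and $b=0$, gives $\bar z=0$, which is absurd. Otherwise apply it with $\alpha=\deg u$, $\gamma=(\alpha+\beta)/2$ and $b=\lambda a$. If $2\deg z<\alpha+\beta$ we get $\bar u\bar v=0$, again absurd. In the case of equality we have $N>N_z>N_v$ and
\[ 2\bar u\bar v(1-\lambda^N)(1-\lambda^{N_v})+\bar z^2(1-\lambda^{N_z})^2=0\qquad\text{for all }\lambda\in k. \]
The coefficient of $\lambda^{N_v}$ gives $\bar u\bar v=0$ once more. So (a) holds.
\end{pf}

We now exclude both alternatives. From here on, primes denote derivatives with respect to $t$.

\begin{prop}\label{caseA}
Alternative (a) is impossible.
\end{prop}
\begin{pf}
We begin with an observation. Suppose $v,z\in k[t,y]$ and $u=g\partial+h$ with $g,h\in k[t,y]$. If $g(t_0,b)=0$, then $X(b)$ preserves $(t-t_0)k[t]$ and cannot generate $A$. So $g\in k^*$. If moreover $v,z\in k[t]$, then $X$ lies in the algebra generated by $t$ and $u$. This algebra is simple, so it is not $A[y]$. Therefore
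\begin{equation}\label{forbid}
\text{we cannot have both $v,z\in k[t]$ and $\ord u\leq1$.}
\end{equation}

\emph{Step 1: $v$ is not a scalar.} Otherwise $\nabla_v=0$. Lemma \ref{ext}(i), with $\ba=wa$, $\bb=0$, weights $(1,1,\rho)$, and $\rho$ and then $\alpha$ large, shows that $z$ is independent of $y$. It is not a scalar, as $A[y]$ is not commutative. By \eqref{R1} we have $[z,[z,u]]=0$, so $\ad z$ is locally nilpotent on $A$. Then so is $\{\bar z,-\}$ for all positive weights, also after any automorphism. By Lemma \ref{dix} we may assume $z\in k[t]$. But then $\ord u\leq1$, contrary to \eqref{forbid}.

\emph{Step 2: we may assume $v\in k[t]$.} By Lemma \ref{dix} it suffices to show that $\bar v$ is elementary for any $s_1,s_2>0$, since $\phi$ may be composed with any automorphism. Use Lemma \ref{curve} to choose $\ba$ at infinity such that the coefficient of $t^0\partial^0$ in $u(\ba)$ lies in $k$. Take $\rho$ large, and in this step write $u,z$ for $u(\ba),z(\ba)$. We claim that
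\[ \deg_wu>0\quad\text{and}\quad 2\deg z<\deg u+\deg v. \]
This is clear if $\deg_wz\leq0$. If $\deg_wz>0$, the second inequality implies the first. Were it false, Lemma \ref{ext}(i) with $\bb=0$, $\beta=\deg v$, $\gamma=\deg z$ and $\xi_v=0$ would give $\bar z=0$.

By the choice of $\ba$, the top coefficient of $u$ in $w$ is not a scalar, so $\dd\bar u\neq0$. Relations \eqref{R1} and \eqref{R2} show that $J=\{\bar u,\bar v\}$ Poisson commutes with $\bar u$ and $\bar v$. If $J\neq0$, it is therefore independent of $t,p$. Then $\bar v$ has a nonzero linear term, so it is elementary. If $J=0$, Lemma \ref{CK} applies with $\mu\neq0$ and $\nu=0$, and $\bar v$ is again elementary.

From now on $v\in k[t]\setminus k$ and $(s_1,s_2)=(0,1)$. The operator $\nabla_v=\ad v$ lowers degrees by at least $1$, and induces $\psi\mapsto-v'\psi_p$. Let $d=\max(0,\ord z)$, and let $\zeta\in k[t,y]$ be the coefficient of $\partial^d$ in $z$.

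\emph{Step 3: $\zeta\in k[t]$ and $d\geq1$.} By \eqref{R2}, $\ord u\leq\max(2d,1)$. Hence, for $\ba,\bb\in k^3$, the operator $\nabla_u$ raises degrees by at most $2d$; for $d=0$ this uses the observation that $g\in k^*$. Lemma \ref{ext}(i) in degrees $(2d+\frac12,-\frac12,d)$ gives $\zeta(t,\ba)=\zeta(t,\bb)$. Now \eqref{forbid} excludes $d=0$.

\emph{Step 4: for each $\ba$ at infinity there is $\rho$ such that $\deg z(\ba)=d$, $\deg u(\ba)\geq2d+1$, and the leading form $\bar u$ of $u(\ba)$ does not involve $p$.} Take $\bb=\ba(\lambda w)$ with $\lambda\in k^*$, and write $\alpha=\deg u(\ba)$.

If $\deg_wz(\ba)\leq0$, any large $\rho$ has the first two properties. Otherwise take the largest $\rho$ with $\deg z(\ba)=d$. Then $\bar z$ involves $w$, so $\xi_z=\bar z(w)-\bar z(\lambda w)$ is nonzero for general $\lambda$. If $\alpha<\alpha_1<2d+1$ for some rational $\alpha_1$, this contradicts Lemma \ref{ext}(i) in degrees $(\alpha_1,2d-\alpha_1,d)$. So $\alpha\geq2d+1$ in both cases.

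Now \eqref{R2} gives $\bar u_{pp}=0$, so $\bar u=g(t)w^ip+h(t)w^j$ with $i,j>0$. Suppose $g\neq0$. For $\lambda^i\neq1$, the symbol $\xi_u=\bar u(w)-\bar u(\lambda w)$ has a simple zero $p_0\in k(t,w)$. Let $\psi$ be the leading form of a nonzero element of the kernel in Lemma \ref{ext}(ii). It satisfies
\[ v'\big(2\xi_u\psi_p+(\xi_u)_p\psi\big)=\varepsilon\,\xi_z^2\psi, \]
where $\varepsilon=1$ if $\alpha=2d+1$ and $\varepsilon=0$ otherwise. If $e\in\mathbb Z$ is the order of vanishing of $\psi$ at $p_0$, it follows that
\[ 2e+1=\frac{\varepsilon\,\xi_z(p_0)^2}{v'gw^i(1-\lambda^i)}. \]
The right side is a rational function of $\lambda$. It vanishes at $\lambda=1$, because $p_0$ is regular there and $1-\lambda$ divides $\xi_z$. Its values at almost all $\lambda\in k$ are odd integers, so it is a nonconstant element of $k(\lambda)$. This is absurd, since such a function omits only finitely many values of $k$. Hence $g=0$.

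\emph{Step 5: $d=1$.} Apply Step 4 to a point $\ba$ at which the coefficient of $t^0\partial^0$ in $u$ lies in $k$. Then $\bar u=h(t)w^j$ with $h(0)=0$, so $h'\neq0$. The top part of \eqref{R3} gives $h'v'\bar z_{pp}=0$. Since $\bar z$ contains the term $\zeta p^d$, we get $d=1$.

\emph{Step 6: conclusion.} Now $\ord u\leq2$. Let $q/v'$ be the coefficient of $\partial^2$ in $u$, and put $f=[z,v]=\zeta v'\neq0$. Relation \eqref{R2} and the terms of order one in \eqref{R3} give
\[ 2qv'=\zeta f',\qquad 2qf'/v'=\zeta q'-\zeta'q. \]
The second equation says that $q=C\zeta f^2$ with $C\in k(y)$. The first then reads $f'=2Cv'f^2$, and comparing degrees in $t$ gives $C=0$. So $\ord u\leq1$ and $f\in k^*$.

Thus $\zeta$ and $v'$ are nonzero constants, and we may write $u=gz+h$ with $g,h\in k[t,y]$. Relation \eqref{R3} gives $g'=0$, and then \eqref{R1} gives $h''=0$. Hence
\[ u=gz+h_1t+h_0,\qquad g,h_0,h_1\in k[y]. \]
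By Lemma \ref{curve}, choose $\ba$ at infinity with $h_0(\ba),h_1(\ba)\in k$. For the weight $\rho$ of Step 4 we have $\deg u(\ba)>0$, so $\bar u=\bar g\bar z$. This involves $p$, contrary to Step 4.
\end{pf}

\begin{prop}\label{caseB}
Alternative (b) is impossible.
\end{prop}
\begin{pf}
Fix $a$ as in (b). Put $\bn=X_N(a)$, a solution in $A$, and denote its components in a null frame by $u_0,v_0,z_0$.

\emph{Step 1: we may assume that $\bn$ is as in Lemma \ref{cone}.} Choose a frame with $u_0\neq0$, weights $(0,0,1)$, $\ba=wa$ and $\bb=0$. Then $\R(\nabla_u,\nabla_v,\nabla_z)$ has symbol $w^{2N}\R(u_0,v_0,z_0)$, which vanishes by Lemma \ref{ext}(ii). By Proposition \ref{rank}, the components of $\bn$ commute and $\bn^2=0$. They are linearly independent over $k$. Indeed, a line defined over $k$ meets the conic of isotropic directions only in $k$-points, and by (b) the direction of $\bn$ is not a $k$-point.

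Fix a nonscalar component $L$ of $\bn$, and let $s_1,s_2>0$. If nonzero elements $f,g\in A$ commute, then $\{\bar f,\bar g\}=0$, and Euler's identity shows that $\bar f^{\deg g}$ is a scalar multiple of $\bar g^{\deg f}$. So the top part of $\bn$ is a polynomial times an isotropic vector of $k^3$. Take this vector as the $v$ of a new frame. The degrees $\alpha,\beta,\gamma$ of $u_0,v_0,z_0$ then satisfy $\alpha>\beta$, and $2u_0v_0+z_0^2=0$ gives $\alpha+\beta=2\gamma$. Moreover $\dd\bar v_0=\mu\,\dd\bar u_0$ and $\dd\bar z_0=\nu\,\dd\bar u_0$, where
\[ \mu=\frac{\beta\bar v_0}{\alpha\bar u_0},\qquad\nu=\frac{\gamma\bar z_0}{\alpha\bar u_0},\qquad 2\mu+\nu^2=\frac{(\gamma^2-\alpha\beta)\bar z_0^2}{\alpha^2\bar u_0^2}\neq0. \]
Apply Lemma \ref{CK} to $X(wa)$, with $\rho$ large and with $u,v$ exchanged. It shows that $\bar u_0$ is elementary, and hence so is $\bar L$. The same holds after any automorphism of $A$. By Lemma \ref{dix} we may assume $L\in k[t]$. The centralizer of $L$ is then $k[t]$, so $\bn\in k[t]^3$.

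From now on $(s_1,s_2)=(0,1)$.

\emph{Step 2: $X(wa)\in\bm\partial+k[t,w]^3$ for some $\bm\in k[t]^3$.} Write $X(wa)=\sum X_{ij}(t)w^i\partial^j$. There are nonzero terms with $j>0$, since $X(wa)$ generates $A_K$, and all of them have $i<N$. Let $\rho$ be the maximum of $j/(N-i)$ over these terms. Then $N\rho\geq1$, and equality gives the assertion.

Suppose $N\rho>1$. The top part $P$ of $X(wa)$ is a Poisson solution of degree $N\rho$. It involves $p$, and $P|_{p=0}=w^N\bn$. Also, $Q=P|_{w=0}$ is divisible by $p^2$. Lemma \ref{ext}(i) gives $(P(w)-P(\lambda w))^2=0$ for all $\lambda\in k$. Hence $P-Q$ is isotropic and orthogonal to $P(\lambda w)-Q$. The coefficient of $\lambda^N$ shows that it is orthogonal to $\bn$, so $P-Q=\varphi\bn$. This contradicts Lemma \ref{cone}(ii).

\emph{Step 3: $X=\bm\partial+Y$ with $Y\in k[t,y]^3$, and $\bm,\bn$ are linearly independent over $k(t)$.} Let $e\geq1$ be the order of $X$, and let $M(t,y)$ be its coefficient of $\partial^e$. Take $\ba=wa$, $\bb=b\in k^3$ and $\rho=e/N$. By Step 2 and Lemma \ref{ext}(i),
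\[ \big(w^N\bn+(M(t,0)-M(t,b))p^e\big)^2=0. \]
So $M(t,y)-M(t,0)$ is proportional to $\bn$. Now $Mp^e$ is a Poisson solution, and so is its top homogeneous part in $y$. If $M$ depended on $y$, a nonzero specialization of that part would contradict Lemma \ref{cone}(i). Thus $M=M(t,0)$, and Step 2 gives $e=1$ and $M=\bm\neq0$. Finally, Lemma \ref{cone}(i) applied to $\bm p$ shows that $\bm$ is not proportional to $\bn$.

\emph{Step 4: conclusion.} The terms of order zero in the Yang-Mills relations for $X$ form the linear system
\begin{equation}\label{ode}
\sum_i\Big(m_i(m_iY_j'-m_jY_i')'-(m_im_j'-m_jm_i')Y_i'\Big)=0,\qquad j=1,2,3.
\end{equation}
Let $E$ be the $k$-space of its polynomial solutions of the form $W\bn$ with $W\in k(t)$. On substituting $W\bn$, the coefficient of $W''$ is $\bm^2\bn-(\bm\cdot\bn)\bm$. This is nonzero, since otherwise $\bm$ and $\bn$ would be independent, isotropic and orthogonal. So $W$ satisfies a linear equation of order two, and $\dim E\leq2$.

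Choose two linear forms on $k[t]^3$ with no common nonzero zero in $E$. By Lemma \ref{curve}, there is $\bc$ at infinity such that both take values in $k$ on $Y(t,\bc)$. Let $w^lY_0$ be the top term of $Y(t,\bc)$ in $w$, so that $l>0$. Then $Y_0\neq0$ solves \eqref{ode}, and both forms vanish on it. Hence $Y_0\notin E$.

On the other hand, apply Lemma \ref{ext}(i) with $\ba=\lambda w^la$, $\bb=\bc(w^N)$ and $\rho$ large. It gives $(\lambda^N\bn-Y_0)^2=0$ for all $\lambda\in k$. So $Y_0$ is proportional to $\bn$ and lies in $E$, a contradiction.
\end{pf}

\noindent\textbf{Proof of Theorem \ref{no}.}
An epimorphism would satisfy one of the two alternatives of Lemma \ref{alt}, and Propositions \ref{caseA} and \ref{caseB} exclude both.\qed

\begin{thebibliography}{He2}
\bibitem[Co]{Co} S. Coleman, \emph{Non-Abelian plane waves}, Phys. Lett. B 70 (1977), 59--60.
\bibitem[CD]{CD} A. Connes and M. Dubois-Violette, \emph{Yang-Mills algebra}, Lett. Math. Phys. 61 (2002), 149--158.
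\bibitem[Di]{Di} J. Dixmier, \emph{Sur les alg\`ebres de Weyl}, Bull. Soc. Math. France 96 (1968), 209--242.
\bibitem[He1]{He1} E. Herscovich, \emph{Representation theory of super Yang-Mills algebras}, arXiv:1103.2753.
\bibitem[He2]{He2} E. Herscovich, \emph{Some remarks on representations of Yang-Mills algebras}, arXiv:1410.7028.
\bibitem[HS]{HS} E. Herscovich and A. Solotar, \emph{Representation theory of Yang-Mills algebras}, arXiv:0807.3974.
\bibitem[Ku]{Ku} M. Kuranishi, \emph{On everywhere dense imbedding of free groups in Lie groups}, Nagoya Math. J. 2 (1951), 63--71.
\bibitem[Re]{Re} R. Rentschler, \emph{Op\'erations du groupe additif sur le plan affine}, C. R. Acad. Sci. Paris S\'er. A-B 267 (1968), A384--A387.
\end{thebibliography}

\end{document}
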